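\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{hypothesis}{Small-Set Expansion Hypothesis}

\def\P{\mathcal{P}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\led}{led}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Approximating the Linear Extension Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear extension diameter of a finite poset is the largest number of pairs
on which two of its linear extensions disagree. Brightwell and Massow showed
that it is NP-hard to compute. We study how well it can be approximated.

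We prove that, up to an absolute constant factor, it equals the sum of the
diameters of the levels of the downset lattice. From this we derive two
algorithms. The first is a polynomial-time approximation scheme for posets of
any fixed width. The second is randomised, runs in polynomial time on all
posets, and has ratio $O(\sqrt{\log w})$, where $w$ is the width.

Under the Small-Set Expansion Hypothesis no constant ratio is possible in
general. For every $\varepsilon>0$ it is then NP-hard to distinguish posets in
which two linear extensions disagree on a $1-\varepsilon$ fraction of all pairs
from posets in which any two disagree on at most an $\varepsilon$ fraction.
\end{abstract}

\section{Introduction}

How different can two rankings be if both have to respect the same partial
order? Let $\P$ be a poset with $n$ elements, and let $L,L'$ be two of its
linear extensions (LEs for short). A pair of elements is \emph{reversed} if $L$
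and $L'$ order it differently, and $\dist(L,L')$ counts the reversed pairs. The
largest possible value is the \emph{linear extension diameter} $\led(\P)$ of
Felsner and Reuter~\cite{FR}, and two LEs attaining it form a \emph{diametral
pair}. Finding such a pair amounts to adding as few relations to $\P$ as
possible so that its dimension becomes at most two. In graph drawing this is the
weak dominance drawing problem~\cite{KT}.

Brightwell and Massow~\cite{BM} proved that computing $\led(\P)$ is NP-hard.
They gave a polynomial algorithm for width~3 and asked about larger fixed width.
Felsner and Massow~\cite{FM} determined the diameter for downset lattices of
2-dimensional posets. The reduction in~\cite{BM} changes the diameter only by a
lower-order term, so it says nothing against good approximations, and
Kornaropoulos and Tollis~\cite{KT} asked for approximation algorithms.

The best general guarantee that we found in the literature compares $\led(\P)$
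with the number $\inc(\P)$ of incomparable pairs. Some two members of a realiser
of size $d\ge2$ reverse at least $2\inc(\P)/d$ pairs~\cite{BK,KT}. For a poset
of width $w\ge 2$ this gives the approximation ratio $w/2$. However, $\inc(\P)$
can be a poor estimate: Brightwell and Keller~\cite{BK} constructed posets with
$\led(\P)=O(\inc(\P)/\log w)$. An analysis based on $\inc(\P)$ therefore cannot
give a ratio below order $\log w$.

Is there a simpler parameter which always has the right order of magnitude? Our
first main result says that there is. For each $t$, ask how different two
downsets of size $t$ can be, and add up the answers. In Section~\ref{levels} we
show that this sum is within a constant factor of $\led(\P)$. The point is that
the downsets for different $t$ may be chosen independently, although the initial
segments of an LE have to be nested.

In Section~\ref{algorithms} we turn this into algorithms. For every fixed width,
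a pair of LEs with distance at least $(1-\varepsilon)\led(\P)$ can be found in
polynomial time. This answers the approximate version of the question of
Brightwell and Massow. For arbitrary posets we obtain the ratio
$O(\sqrt{\log w})$, which is below the barrier just mentioned.

Can the ratio be made constant? In Section~\ref{hardness} we show that it
cannot, provided that the Small-Set Expansion Hypothesis of Raghavendra and
Steurer~\cite{RS} holds and $\mathrm{P}\ne\mathrm{NP}$. Under the hypothesis it
is NP-hard even to tell whether $\led(\P)$ is close to $\binom n2$ or negligible
compared with it. The results of that section are conditional; all others are
unconditional.

\section{Levels of the Downset Lattice}\label{levels}

A \emph{downset} is a set that contains, with each of its elements, all smaller
ones. Unions and intersections of downsets are downsets. We write $L_t$ for the
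set of the first $t$ elements of an LE $L$. These sets are downsets, and the
members of any chain of downsets are initial segments of a common LE.

\begin{definition}
For $0\le t\le n$, let $r_t$ be the maximum of $|D\setminus D'|$ over all
downsets $D,D'$ with $t$ elements. Put $\Lambda(\P)=\sum_t r_t$.
\end{definition}

Thus $2r_t$ is the diameter of level $t$ of the downset lattice in the Hamming
metric.

\begin{theorem}\label{structure}
Every finite poset satisfies $\Lambda(\P)/320\le\led(\P)\le2\Lambda(\P)$.
\end{theorem}

Diaconis and Graham~\cite{DG} showed that the total displacement of the elements
between two linear orders $L,L'$ lies between $\dist(L,L')$ and $2\dist(L,L')$.
The total displacement equals $\sum_t|L_t\triangle L'_t|$, so
\begin{equation}\label{dg}
 \sum_t|L_t\setminus L'_t|\ \le\ \dist(L,L')\ \le\ 2\sum_t|L_t\setminus L'_t|.
\end{equation}
This gives the upper bound in the theorem.

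For the lower bound we fix an LE $L^0$ and name the elements $1,\dots,n$ in this
order. Let $[t]=\{1,\dots,t\}$ and $(s,t]=[t]\setminus[s]$. The \emph{excess} of
a downset $D$ with $t$ elements is $e(D)=|D\setminus[t]|=|[t]\setminus D|$. It
has two elementary properties.
\begin{itemize}
\item[(E1)] For every $u$, the excess $e(D)$ lies between the numbers
$|D\setminus[u]|$ and $|[u]\setminus D|$.
\item[(E2)] Adding one element to a downset changes its excess by at most 1.
\end{itemize}
For (E1), note that the first number decreases with $u$, the second increases,
and both equal $e(D)$ at $u=t$. Let $k_t$ be the largest excess of a downset of
size $t$. Since $|D\setminus D'|\le e(D)+e(D')$ for downsets of equal size, we
have $r_t\le2k_t$.

The following lemma glues unrelated downsets into one LE.

\begin{lemma}\label{glue}
Given arbitrary downsets $D_0,\dots,D_n$ with $|D_t|=t$, one can find in
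polynomial time an LE $L$ with $\dist(L,L^0)\ge\frac1{160}\sum_te(D_t)$.
\end{lemma}

\begin{proof}
Write $h_t=e(D_t)$. To each $t$ with $h_t>0$ assign the open real interval $I_t$
with endpoints $t-\frac32h_t$ and $t+h_t$. As in Vitali's covering argument,
select a $t$ with $h_t$ largest, discard all $t'$ whose interval meets $I_t$,
and repeat. If $t'$ is discarded because of $t$, then $h_{t'}\le h_t$ and
$|t'-t|<\frac52h_t$. At most $5h_t$ integers satisfy the last condition. So the
selected intervals are disjoint, and
\begin{equation}\label{vitali}
 \sum_th_t\le5\sum_{t\text{ selected}}h_t^2 .
\end{equation}

Consider a selected $t$, and put $D=D_t$, $h=h_t$ and $s=t-h\ge0$. The downset
$D$ misses $h$ elements of $[t]$. Call $t$ \emph{late} if at least $h/2$ of them
lie in $(s,t]$, and \emph{early} otherwise.

If $t$ is late, we claim that every downset $Q$ of size $s$ is contained in a
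downset $Q'$ with
\begin{equation}\label{bump}
 e(Q')\ge h/4\qquad\text{and}\qquad t-\tfrac54h\le|Q'|\le t+\tfrac34h.
\end{equation}
If $e(Q)\ge h/4$, take $Q'=Q$. Otherwise take $Q'=Q\cup D$. Since $Q$ has fewer
than $h/4$ elements outside $[s]$, the set $Q'$ misses at least $h/4$ elements
of $(s,t]$. It contains at least $h$ elements outside $[t]$, so $e(Q')\ge h/4$
by (E1). Moreover,
$|Q\setminus D|\le|[s]\setminus D|+|Q\setminus[s]|\le\frac34h$, which gives the
bound on the size.

If $t$ is early, we claim that every downset $Q$ of size $t$ contains a downset
$Q'$ satisfying~\eqref{bump}. If $e(Q)\ge h/4$, take $Q'=Q$. Otherwise take
$Q'=Q\cap D$. Let $a=|[s]\setminus D|>h/2$. Then $D$ contains exactly $a$
elements of $(s,t]$, while $Q$ misses fewer than $h/4$ elements of $[t]$. So
$Q'$ contains at least $h/4$ elements outside $[s]$ and misses at least $a$
elements of $[s]$, and (E1) applies again. Also
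$t\ge|Q'|\ge|D\cap[t]|-h/4=t-\frac54h$.

Now start with the empty set and go through the late $t$ in increasing order.
Each time, enlarge the current downset to some downset $Q$ of size $s$, and then
to $Q'$. This is possible because $s$ and $|Q'|$ lie in $I_t$ and the intervals
are disjoint. We obtain a chain of downsets, and hence an LE $L^+$. In the same
way, starting with $\P$ and shrinking through the early $t$ in decreasing order,
we obtain an LE $L^-$.

If $Q'$ is an initial segment of $L^\pm$ of size $u$, then (E2) gives
$e(L^\pm_v)\ge h/4-|v-u|$. The integers $v$ for which this bound is positive lie
in $I_t$. They also lie between $0$ and $n$, as $e(Q')\le\min\{u,n-u\}$. Since
\begin{equation}\label{tent}
 \sum_{j\in\mathbb Z}\max\{0,c-|j|\}\ge c^2\qquad\text{for all real }c\ge0,
\end{equation}
their excesses add up to at least $h^2/16$. By \eqref{dg} and~\eqref{vitali},
\[
 \dist(L^+,L^0)+\dist(L^-,L^0)\ge\frac1{80}\sum_th_t ,
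\]
and one of the two LEs is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Apply Lemma~\ref{glue} to downsets of maximum excess. This gives
$\led(\P)\ge\sum_tk_t/160\ge\Lambda(\P)/320$.
\end{proof}

\section{Approximation Algorithms}\label{algorithms}

We use Theorem~\ref{structure} in two ways. For fixed width, it tells us how
coarsely we may look at each part of an LE. In general, it allows us to treat
the levels one at a time.

\subsection{Posets of Fixed Width}

A downset is determined by the number of elements it takes from each chain of a
chain partition. So a poset of width $w$ has at most $(n+1)^w$ downsets. This is
also the starting point of the algorithm for width~3 in~\cite{BM}.

\begin{theorem}\label{ptas}
Let $0<\varepsilon<1$. Given a poset $\P$ with $N$ downsets, one can find two
LEs at distance at least $(1-\varepsilon)\led(\P)$ in time
$N^{O(1/\varepsilon^2)}$. For width $w$, the time is $n^{O(w/\varepsilon^2)}$.
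\end{theorem}

\begin{proof}
List the downsets and compute all $r_t$. We have $r_t\le n-t$. Adding an element
to each of two downsets, or removing one from each, shows that
$|r_{t+1}-r_t|\le1$.

Let $M=\lceil1920/\varepsilon\rceil$ and $\Lambda=\Lambda(\P)$. We cut the
positions into blocks by setting $t_0=0$ and
\[
 \rho_j=r_{t_j},\qquad b_j=\max\{1,\lfloor\rho_j/M\rfloor\},\qquad
 t_{j+1}=t_j+b_j,
\]
until we reach $t_q=n$. For $t_j\le t<t_{j+1}$ we have $r_t\ge\rho_j/2$, so
$\sum_jb_j\rho_j\le2\Lambda$. Since $b_j-1\le\rho_j/M\le2b_j$, it follows that
\begin{equation}\label{blocks}
 \sum_j\binom{b_j}2\le\frac\Lambda M\qquad\text{and}\qquad
 \sum_j\rho_j^2\le4M\Lambda .
\end{equation}

Consider two chains of downsets $(D_j)_{j=0}^q$ and $(D'_j)_{j=0}^q$ with
$|D_j|=|D'_j|=t_j$. An ordered pair $(x,y)$ of elements determines two intervals
of integers,
\[
 J=\{j: x\in D_j,\ y\notin D_j\}\qquad\text{and}\qquad
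 J'=\{j: y\in D'_j,\ x\notin D'_j\}.
\]
Call $(x,y)$ \emph{visible at} $j$ if both of them meet $\{j-M^2,\dots,j\}$. The
\emph{score} of the two chains is the number of pairs that are visible at some
$j\le q$. Take any LEs $L,L'$ which have the respective chains as initial
segments. If $(x,y)$ is visible, then $x$ precedes $y$ in $L$ and follows it in
$L'$. Hence $\dist(L,L')$ is at least the score.

The indices at which a given pair is visible form an interval. So the score is
the sum, over $j$, of the number of pairs visible at $j$ but not at $j-1$. This
term depends only on the downsets with indices from $j-M^2-1$ to $j$. We can
therefore maximise the score by dynamic programming, remembering the last
$M^2+1$ members of each chain. This takes time $N^{O(M^2)}$.

It remains to estimate the score of the chains that come from a diametral pair
$L,L'$. Let $x$ precede $y$ in $L$ and follow it in $L'$, and suppose that
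$(x,y)$ is never visible. If $J$ or $J'$ is empty, then $x$ and $y$ share a
block in one of the two LEs. By~\eqref{blocks} there are at most $2\Lambda/M$
such pairs. Otherwise at least $M^2$ indices $j$ lie strictly between $J$ and
$J'$. For each of them, $x$ and $y$ both belong to $D_j\setminus D'_j$ if $J$
comes first, and to $D'_j\setminus D_j$ if $J'$ comes first. The number of such
pairs is at most $M^{-2}\sum_j2\binom{\rho_j}2\le4\Lambda/M$.

In total we lose at most $6\Lambda/M$ pairs. By Theorem~\ref{structure}, this is
at most $\varepsilon\led(\P)$.
\end{proof}

\subsection{General Posets}

In this subsection $w$ is the width of $\P$, and $\lambda=\sqrt{\log_2(w+1)}$.

\begin{theorem}\label{general}
There are an absolute constant $C$ and a randomised polynomial-time algorithm
which, given any poset $\P$, finds with high probability two LEs at distance at
least $\led(\P)/(C\lambda)$.
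\end{theorem}

We will look for downsets of large excess by semidefinite programming. The
rounding uses the following theorem of Arora, Rao and
Vazirani~\cite[Theorem~1]{ARV}. For each $c>0$ there is $b>0$ such that, given
$N$ unit vectors whose squared distances satisfy the triangle inequality and
have average at least $c$, a randomised polynomial-time algorithm finds two sets
of at least $bN$ of them with all squared distances between the sets at least
$b/\sqrt{\log N}$. We need a version with repetitions.

\begin{lemma}\label{arv}
For each $c>0$ there is $b>0$ with the following property. Let $(z_y)_{y\in U}$
be vectors of norm at most $1$, at most $w$ of them distinct. Suppose that the
average of $\|z_x-z_y\|^2$ over $U\times U$ is at least $c$, and that squared
distances satisfy the triangle inequality on these vectors together with $0$.
Then one can find in randomised polynomial time sets $X,Y\subseteq U$, each of
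size at least $b|U|$, with $\|z_x-z_y\|^2\ge b/\lambda$ for all $x\in X$ and
$y\in Y$.
\end{lemma}

\begin{proof}
Append to $z_y$ the indicator function of the interval $[\|z_y\|^2,1]$, as a
vector in $L^2[0,1]$. We obtain unit vectors. Their squared distances have grown
by $\bigl|\|z_x\|^2-\|z_y\|^2\bigr|$, so they have at most doubled and still
satisfy the triangle inequality.

Let $N=\lceil16w/c\rceil$, and take $\lfloor pN\rfloor$ copies of each vector
that occurs with relative frequency $p$. The rounding loses total frequency at
most $w/N\le c/16$. As squared distances are at most $4$, the copies have
average squared distance at least $c/2$, and there are between $N/2$ and $N$ of
them. Apply the theorem to the copies, and let $X,Y$ consist of all indices
whose vectors occur in the two sets. Since $\log N=O_c(\lambda^2)$, the lemma
follows.
\end{proof}

The next proposition starts from the mere existence of one good downset, and
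produces moderately good downsets on a whole interval of levels. The interval
may be much longer than the scale at which we started, but then the gain is
correspondingly larger.

\begin{proposition}\label{round}
Let $k\ge1$ and $0\le s\le n-k$, and put $W=(s,s+k]$ and $B=(s+k,n]$. Suppose
that there exists a downset $D$ with
\begin{equation}\label{promise}
 |W\setminus D|\ge k/2\qquad\text{and}\qquad k/2\le|D\cap B|\le k .
\end{equation}
Then, given only $\P$, $L^0$, $s$ and $k$, one can find in randomised polynomial
time an interval of integers $I\supseteq\{s,\dots,s+k\}$ and downsets $E_v$ of
size $v$, for $v\in I$, such that $\sum_{v\in I}e(E_v)=\Omega(|I|^2/\lambda)$.
The implied constant is absolute.
\end{proposition}

\begin{proof}
We proceed in four steps.

\medskip\noindent\emph{Step 1: the relaxation.}
We look for vectors $z_x$, $x\in\P$, and write
\[
 m_x=\|z_x\|^2,\qquad q(x,y)=\|z_x-z_y\|^2,\qquad
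 d(x,y)=m_x-\langle z_x,z_y\rangle .
\]
Directed distances of this kind were used in~\cite{ACMM}. We require the
following.
\begin{itemize}
\item[(S1)] All $m_x\le1$, and squared distances satisfy the triangle inequality
on the vectors $z_x$ together with $0$.
\item[(S2)] $d(x,y)=0$ whenever $y\le x$ in $\P$.
\item[(S3)] $\sum_{y\in W}(1-m_y)\ge k/2$ and $\sum_{x\in B}m_x\le k$.
\item[(S4)] $\sum_{x\in B}d(x,y)\ge\frac k2(1-m_y)$ and
$\sum_{x\in B}\langle z_x,z_y\rangle\le km_y$ for every $y$.
\end{itemize}
These conditions hold if $z_x=1$ on $D$ and $z_x=0$ elsewhere, so we can compute
a solution by semidefinite programming.\footnote{The ellipsoid method gives a
matrix that satisfies the linear conditions exactly, and that becomes positive
semidefinite on adding an exponentially small multiple of the identity.
Semidefiniteness is used only to apply Lemma~\ref{arv}, at a scale
$\theta\ge n^{-2}$ where this perturbation is negligible. We therefore treat the
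solution as exact.}

We have $2d(x,y)=q(x,y)+m_x-m_y$. By (S1), inner products are nonnegative,
$0\le d(x,y)\le\min\{m_x,q(x,y)\}$, and $d(x,y)\le d(x,y')+d(y',y)$. If $y\le x$
in $\P$, then (S2) gives $q(x,y)=m_y-m_x$. In particular $m$ is order-reversing.
So if we sort a run of consecutive elements of $L^0$ by decreasing $m$, breaking
ties by $L^0$, we obtain another LE. We also note that
\begin{equation}\label{apart}
\begin{aligned}
 d(x,y)>q(y,y')\quad&\Longrightarrow\quad y'\not\le x\text{ in }\P,\\
 d(y,x)>q(y,y')\quad&\Longrightarrow\quad x\not\le y'\text{ in }\P.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: choosing a scale.}
Let $c_0=2^{-30}$. We find an LE $L$, a set $J$ of $K\ge k$ consecutive elements
of $L$, and a number $\theta>0$, with the following properties.
\begin{itemize}
\item[(a)] The positions of $J$ in $L$ lie between $s+1$ and $s+4K$. Along $J$,
the function $m$ is non-increasing and at most $\theta$.
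\item[(b)] At least $K/4$ elements $y\in J$ are \emph{active}. This means that
at least $K/32$ elements of $\P$ are incomparable with all $y'\in J$ that
satisfy $q(y,y')\le c_0\theta$.
\end{itemize}
For $j\ge0$ let $B_j=\{x\in B:2^{-j-1}<m_x\le2^{-j}\}$, and choose $j$ to
maximise $(2/3)^j|B_j|$.

Suppose first that the maximum is at least $16k$. Take $J=B_j$ and
$\theta=2^{-j}$, and obtain $L$ by sorting $B$. Then $K\ge16k$. The choice of
$j$ gives $\sum_{i\le j}|B_i|\le3K$, so (a) holds. Let $y\in J$. By (S4), at
most $4k\le K/4$ elements $x\in J$ have $\langle z_x,z_y\rangle\ge m_y/4$. For
every other $x\in J$, both $d(x,y)$ and $d(y,x)$ exceed $\theta/4$.
By~\eqref{apart}, $y$ is active.

Now suppose that $|B_i|<16k(3/2)^i$ for all $i$. Take $J=W$ and $\theta=1$, and
obtain $L$ by sorting $W$. Then (a) is clear. Let
$B'=\{x\in B:m_x>2^{-25}\}$. We have $|B'|\le2^{25}k$ by (S3), and
\[
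 \sum_{x\in B\setminus B'}m_x\le16k\sum_{i\ge25}(3/4)^i\le\frac k{16}.
\]
By (S3), at least $k/4$ elements $y\in W$ have $1-m_y\ge1/4$. For such a $y$,
condition (S4) gives $\sum_{x\in B'}d(x,y)\ge k/8-k/16=k/16$. The terms that are
at most $c_0$ contribute at most $k/32$. So at least $k/32$ elements $x\in B$
have $d(x,y)>c_0$. No element of $B$ is below an element of $W$, and thus $y$ is
active by~\eqref{apart}.

\medskip\noindent\emph{Step 3: incomparable sets.}
Let $b$ be given by Lemma~\ref{arv} for $c=c_0/4$, and put
$\beta=\min\{c_0/160,\,b/100\}$. Set
\[
 \ell=\max\{1,\lfloor\beta K/\lambda\rfloor\}\qquad\text{and}\qquad
 \Delta=20\beta\theta/\lambda .
\]
Cut $J$ into \emph{windows} of $\ell$ consecutive elements, leaving over at most
$K/20$ elements. The windows contain at least $K/5$ active elements. Hence at
least $K/(10\ell)$ windows contain at least $\ell/10$ active elements each.
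By~(a), there are at most $K/(20\ell)$ windows on which $m$ varies by more than
$20\theta\ell/K$. So at least $K/(20\ell)$ windows are \emph{good}: they contain
at least $\ell/10$ active elements, and $m$ varies on them by at most $\Delta$.
(If $\ell=1$, then $m$ does not vary on a window at all.) Comparable elements
$x,y$ of a good window satisfy $q(x,y)\le\Delta$.

Let $U$ be the set of active elements of a good window. We find sets
$Y\subseteq U$ and $X\subseteq\P$, both of size $\Omega(\ell)$, such that every
element of $X$ is incomparable with every element of $Y$.

Suppose that, for some $y\in U$, at least half of the $y'\in U$ satisfy
$q(y,y')\le c_0\theta$. Then we let $Y$ consist of these $y'$ and take $X$
from~(b).

Otherwise the average of $q$ on $U\times U$ is at least $c_0\theta/2$. Partition
$U$ into at most $w$ chains, and replace the vectors on each chain by the vector
of one of its members. Every squared distance changes by at most
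$2\Delta\le c_0\theta/4$. So we can apply Lemma~\ref{arv} to the new vectors
divided by $\sqrt\theta$. We get $X,Y\subseteq U$ of size at least $b\ell/10$,
with
\[
 q(x,y)\ge b\theta/\lambda-2\Delta>\Delta\qquad\text{for all }x\in X,\ y\in Y.
\]
These pairs are therefore incomparable.

\medskip\noindent\emph{Step 4: downsets.}
Let the good window occupy positions $u+1,\dots,u+\ell$ of $L$. By comparing the
medians of $X$ and $Y$ in $L$, we find $X'\subseteq X$ and $Y'\subseteq Y$ of a
common size $a=\Omega(\ell)$ such that one of them entirely precedes the other.
Note that $a\le\ell$.

Suppose that $Y'$ comes first, and let $p$ be its last position. The elements
that are not above or equal to a member of $Y'$ form a downset containing $L_u$
and $X'$. Among its elements after position $p$, keep only the first $a$. The
result is a downset $Q$ with $|Q\setminus L_p|=a$ and $|L_p\setminus Q|\ge a$.
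By (E1), applied to $L$ in place of $L^0$,
\[
 u\le|Q|\le u+\ell\qquad\text{and}\qquad|Q\setminus L_{|Q|}|\ge a .
\]
If $X'$ comes first, we argue in the dual poset and take the complement,
obtaining a downset with the same two properties.

One of $Q$ and $L_{|Q|}$ has excess at least $a/2$ with respect to $L^0$. Extend
it to a maximal chain of downsets. By (E2), the member of size $v$ has excess at
least $a/2-\bigl|v-|Q|\bigr|$. The range $u\le v\le u+\ell$ extends at least
$a/2$ to one side of $|Q|$. So by~\eqref{tent} the excesses in this range add up
to at least $a^2/8$.

Let $I=\{s,\dots,\min(n,s+4K)\}$. For $v\in I$, let $E_v$ have the largest
excess among the downsets of size $v$ that we have found. Each $v$ lies in the
ranges of at most two windows, and $\ell\ge\beta K/(2\lambda)$. Hence
\[
 \sum_{v\in I}e(E_v)=\Omega\Bigl(\frac K\ell\cdot\ell^2\Bigr)
 =\Omega(K^2/\lambda).
\]
Since $|I|\le5K$, this finishes the proof.
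\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Run the procedure of Proposition~\ref{round} for all $s$ and $k$ for which the
relaxation is feasible. Do the same for the dual poset with $L^0$ read
backwards, and replace the resulting downsets by their complements, which
preserves the excess. The output of Lemma~\ref{arv} can be checked, so by
repetition all runs succeed with high probability. For each $v$, let $E_v$ have
the largest excess among $[v]$ and all downsets of size $v$ found. Apply
Lemma~\ref{glue} to these, and output the resulting LE together with $L^0$.

Suppose that $k_t>0$, and let $D$ be a downset of size $t$ and excess $k=k_t$.
Put $s=t-k$. If $D$ misses at least $k/2$ elements of $(s,t]$, it
satisfies~\eqref{promise}. Otherwise
$|D\cap(s,t]|=|[s]\setminus D|$ lies between $k/2$ and $k$. Then the complement
of $D$ satisfies~\eqref{promise} in the dual poset, for the same set $W$. In
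both cases some run gives an interval $I_t\ni t$ with $|I_t|\ge k_t$ and
$\sum_{v\in I_t}e(E_v)=\Omega(|I_t|^2/\lambda)$.

Select disjoint intervals from the $I_t$ greedily, longest first. Every $I_t$
meets a selected interval $I$ which is at least as long, and a given $I$ serves
at most $3|I|$ values of $t$ in this way. Therefore
\[
 \led(\P)\le2\Lambda(\P)\le4\sum_tk_t\le12\sum_{I\text{ selected}}|I|^2
 =O\Bigl(\lambda\sum_ve(E_v)\Bigr).
\]
By Lemma~\ref{glue}, our two LEs have distance at least $\sum_ve(E_v)/160$.
\end{proof}

\section{Hardness of Approximation}\label{hardness}

For fixed $0<\varepsilon<1/2$, we consider the following promise problem.

\medskip
\noindent $\varepsilon$-GAP LINEAR EXTENSION DIAMETER\\
Input: A poset $\P$ with $n$ elements\\
Yes: $\led(\P)\ge(1-\varepsilon)\binom n2$\\
No: $\led(\P)\le\varepsilon\binom n2$
\medskip

Our posets will consist of layers, with any two large sets in consecutive layers
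joined by a relation. This is the mechanism behind the examples of
Fox~\cite{Fox} and of Brightwell and Keller~\cite{BK}. For two layers, the
corresponding gap for balanced bicliques was obtained by Bansal and
Khot~\cite{BaKh} from a variant of the Unique Games Conjecture, and by
Manurangsi~\cite{Man} from the hypothesis below. Here the Yes case must in
addition survive the transitive closure through many layers. We achieve this by
defining the order through a metric.

\subsection{Small-Set Expansion}

Let $G$ be a regular graph on the vertex set $V$, with loops and multiple edges
allowed, and let $A$ be its random walk matrix. Expectations, norms and inner
products of functions on $V$ refer to the uniform distribution $\mu$. The
\emph{expansion} of a set $S$ is $1-\langle1_S,A1_S\rangle/\mu(S)$, the
probability that a random step from $S$ leaves $S$.

\begin{hypothesis}[Raghavendra, Steurer~\cite{RS}]
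For every $\eta>0$ there is $\delta>0$ such that it is NP-hard to distinguish
regular graphs in which some set of measure $\delta$ has expansion at most
$\eta$ from those in which all sets of measure $\delta$ have expansion at least
$1-\eta$.
\end{hypothesis}

We first pass to a more convenient form. The idea of allowing a range of set
sizes in the No case comes from~\cite{RST}.

\begin{lemma}\label{source}
Assume the hypothesis. For all positive integers $H,M$ and all $0<\tau<1$ there
is $\delta>0$ such that it is NP-hard to distinguish the following regular
graphs.
\begin{itemize}
\item[Yes:] There are sets $S_0\subseteq S$ with $\mu(S)=\delta$ and
$\mu(S\setminus S_0)\le\tau\delta$, such that all vertices within distance $H$
of $S_0$ belong to $S$.
\item[No:] Every $h\colon V\to[-1,1]$ with $\E|h|\le M\delta$ satisfies
$\|Ah\|^2\le\tau\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
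Choose $\sigma>0$ with $8\sigma^2M\le\tau/2$. There is a $d$ such that, on any
given number of vertices, one can construct in polynomial time a $d$-regular
graph whose random walk matrix has all nontrivial eigenvalues in
$[-\sigma,\sigma]$; see~\cite[Chapter~21]{AB}. Choose $\eta$ with
$16M^2\eta\le\tau/2$ and $\eta(d^2+1)^H\le\tau$, and take $\delta$ from the
hypothesis. Let $G$ be an instance. We may assume that $\delta|V|$ is an integer
and that $|V|^{-1/2}\le\eta\delta$.

We form the zig-zag product of Reingold, Vadhan and Wigderson~\cite{RVW}. The
vertices of the new graph $G'$ are the half-edges of $G$, grouped into one
\emph{cloud} for each vertex of $G$. Let $C$ be the walk matrix of the above
$d$-regular graph, placed on every cloud, and let $\Pi$ exchange the two halves
of each edge. Then $G'$ is the $d^2$-regular graph with walk matrix $A'=C\Pi C$.

Suppose that $G$ has a set of measure $\delta$ and expansion at most $\eta$. The
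union $S$ of its clouds has the same measure and expansion in $G'$. So at most
$\eta d^2|S|$ vertices of $S$ have a neighbour outside $S$. Hence at most
$\eta(d^2+1)^H|S|\le\tau|S|$ vertices of $S$ are within distance $H$ of the
complement. The others form $S_0$.

Now suppose that $G$ is a No instance. Then
$\langle1_U,A1_U\rangle\le\eta\delta$ whenever $\mu(U)\le\delta$. Given
$f\colon V\to[0,1]$ with $\E f\le\delta$, put each $v$ into a random set $U$
independently with probability $f(v)$. To make $\mu(U)\le\delta$ we have to
delete at most $\sqrt{|V|}/2$ vertices in expectation, and each deletion lowers
$\langle1_U,A1_U\rangle$ by at most $2/|V|$. Therefore
\[
 \langle f,Af\rangle\le\E\langle1_U,A1_U\rangle\le2\eta\delta .
\]
If $g\colon V\to[0,1]$ has $\E g\le M\delta$, we apply this to $f=(g+Ag)/(2M)$.
We obtain $\|Ag\|^2\le4M^2\langle f,Af\rangle\le8M^2\eta\delta$.

Finally, let $h$ be a function on $G'$ as in the lemma. We may replace $h$ by
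$|h|$. Let $g$ be the function on $V$ given by its cloud averages. The matrix
$C$ differs from averaging over clouds by at most $\sigma$ in operator norm, so
$\|A'h\|\le\|Ag\|+2\sigma\|h\|$. Since $\|h\|^2\le M\delta$, we get
$\|A'h\|^2\le16M^2\eta\delta+8\sigma^2M\delta\le\tau\delta$.
\end{proof}

\subsection{The Reduction}

As in~\cite{RS,RST,Man}, we use tuples of about $1/\delta$ vertices to magnify a
small set. In the No case we combine a gradient bound for a function that is
Lipschitz in a maximum norm with the Efron--Stein inequality. We recall a
similar combination from the preprint~\cite{OVC}, but use no result from there.

\begin{theorem}\label{hard}
Assume the Small-Set Expansion Hypothesis. For every $0<\varepsilon<1/2$, the
problem $\varepsilon$-GAP LINEAR EXTENSION DIAMETER is NP-hard, even for posets
of height at most $\lceil16/\varepsilon\rceil$.
\end{theorem}

\begin{proof}
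Let $T=\lceil16/\varepsilon\rceil$. Choose positive integers $k$ and $H$, and
then $0<\tau<1$, in this order, so that
\[
 2e^{-k}\le\frac\varepsilon3,\qquad
 \frac{4k^2(16T+1)}H\le\frac\varepsilon3,\qquad
 4k\tau\le\frac\varepsilon3,\qquad 2kH^2\tau\le\frac1{3T}.
\]
Put $M=3HT$, take $\delta$ from Lemma~\ref{source}, and let $G$ be an instance
of the problem in that lemma. Let $R=\lceil k/\delta\rceil$, so that
$k\le R\delta\le2k$.

A \emph{peak} is a pair $(v,a)$ consisting of a vertex $v$ and a real
\emph{altitude} $a\in[0,H]$. The \emph{profile} of a list $X$ of peaks
$(v_i,a_i)$ is the function
\[
 \Phi_X(u)=\max\bigl\{0,\ \max_i\,(a_i-d_G(u,v_i))\bigr\},\qquad u\in V,
\]
where $d_G$ is the graph distance. We compare lists by the pseudometric
\[
 \rho(X,Y)=\max_{u\in V}|\Phi_X(u)-\Phi_Y(u)|.
\]
The profile ignores the order of the peaks, and it ignores peaks of
altitude~$0$. It changes by at most $1$ if all altitudes change by at most $1$,
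or if all peaks move to neighbouring vertices.

Let $\Omega$ be the set of lists of $R$ peaks with altitudes in
$\{0,\dots,H-1\}$. We define $\P$ on $\Omega\times\{1,\dots,T\}$ by
\[
 (X,s)<(Y,t)\quad\Longleftrightarrow\quad s<t\ \text{ and }\ \rho(X,Y)\le8(t-s).
\]
By the triangle inequality this is a poset. It has height at most $T$ and
$n=T(H|V|)^R$ elements, and it can be built in polynomial time. We call
$\Omega\times\{t\}$ its $t$-th \emph{layer}.

\medskip\noindent\emph{The Yes case.}
Let $f(X)=\max_{u\in S_0}\Phi_X(u)$. Then $|f(X)-f(Y)|\le\rho(X,Y)$. So we
obtain two LEs by sorting the elements $(X,t)$ by $8t+f(X)$ and by $8t-f(X)$,
with ties broken in favour of smaller $t$. They reverse the pair $(X,s),(Y,t)$
whenever $|f(X)-f(Y)|>8T$.

Choose $X,Y\in\Omega$ independently and uniformly. The probability that one of
them has a peak in $S\setminus S_0$ is at most $2R\tau\delta\le4k\tau$. The
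probability that one of them has no peak in $S$ is at most $2e^{-k}$. Suppose
that neither event occurs. Peaks outside $S$ do not affect $f$, so $f(X)$ and
$f(Y)$ are altitudes of peaks in $S$. The probability that $X$ and $Y$ have
peaks in $S$ whose altitudes differ by at most $8T$ is at most
$(R\delta)^2(16T+1)/H$. Each of these three bounds is at most $\varepsilon/3$.
Hence the two LEs reverse at least $(1-\varepsilon)n^2/2$ pairs.

\medskip\noindent\emph{The No case.}
We first prove the following statement.
\begin{itemize}
\item[$(*)$] If $\mathcal A,\mathcal B\subseteq\Omega$ both have density at
least $1/T$, then $\rho(X,Y)\le8$ for some $X\in\mathcal A$ and
$Y\in\mathcal B$.
\end{itemize}
For a list $X$ of any length, with real altitudes, put
$F(X)=\min_{Y\in\mathcal A}\rho(X,Y)$. Then $0\le F\le H$. A \emph{random peak}
is uniformly distributed on $V\times[0,H]$, and different random peaks are
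independent.

We claim that one more peak has little effect once many random peaks are
present. Precisely, let $X$ be any fixed list, let $Z$ consist of $j-1$ random
peaks, and let $v$ be a random vertex. Then
\begin{equation}\label{insert}
 \E_{Z,v}\max_{0\le a\le H}\bigl|F(X,Z,(v,a))-F(X,Z)\bigr|\le\frac Hj .
\end{equation}
To see this, fix all vertices and regard $F(X,Z,(v,a))$ as a function of the
last $j$ altitudes. It is obtained by taking finitely many maxima and minima of
constants and of functions of the form $\pm a_i+\text{constant}$. So it is
continuous and piecewise linear, and almost everywhere the absolute values of
its $j$ partial derivatives add up to at most $1$. When the last $j$ peaks are
random, each of these absolute values has expectation at most $1/j$, by
symmetry. A peak of altitude $0$ has no effect, so the maximum in~\eqref{insert}
is at most $\int_0^H|\partial_aF(X,Z,(v,a))|\,da$. This proves~\eqref{insert}.

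We now smooth $F$ twice. Let $m=\lfloor R/M\rfloor$, and define
\[
 F_1(X)=\E_ZF(X,Z)\qquad\text{and}\qquad F_2(X)=\E\,F_1(\widetilde X).
\]
Here $Z$ consists of $m$ random peaks, and $\widetilde X$ arises from $X$ by
moving each peak independently to a random neighbour. We have $|F_2-F_1|\le1$
everywhere. From now on, let $X$ consist of $R$ random peaks. Adding the peaks
of $Z$ one at a time, and using~\eqref{insert} with an empty fixed list and
$j>R$, we get
\begin{equation}\label{close}
 \E|F_1(X)-F(X)|\le\frac{mH}R\le\frac1{3T}.
\end{equation}

Next we bound the variance of $F_2(X)$. For any fixed list $X'$ and altitude
$a$, consider the function
\[
 h_{X',a}(v)=\frac{F_1(X',(v,a))-F_1(X')}H .
\]
Its values lie in $[-1,1]$, and \eqref{insert} gives
$\E|h_{X',a}|\le1/(m+1)\le M/R\le M\delta$. Since $G$ is a No instance,
$\|Ah_{X',a}\|^2\le\tau\delta$. Let $X^i$ be $X$ without its $i$-th peak
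$(v_i,a_i)$. Then
\[
 F_2(X)-F_2(X^i)=H\cdot\E_{\widetilde{X^i}}
 \bigl(Ah_{\widetilde{X^i},a_i}\bigr)(v_i).
\]
As $v_i$ is uniform and independent of $X^i$ and $a_i$, Jensen's inequality
bounds the second moment of this difference by $H^2\tau\delta$. The Efron--Stein
inequality~\cite[Section~3.1]{BLM} says that a function $g$ of independent
variables satisfies $\Var g\le\sum_i\E(g-g_i)^2$, for any functions $g_i$ such
that $g_i$ does not depend on the $i$-th variable. Therefore
\begin{equation}\label{variance}
 \Var F_2(X)\le RH^2\tau\delta\le2kH^2\tau\le\frac1{3T}.
\end{equation}

Let $c=\E F_2(X)$. By \eqref{close}, \eqref{variance} and the inequalities of
Markov and Chebyshev, $|F(X)-c|>3$ has probability at most $2/(3T)$. Rounding
all altitudes down moves $X$ by at most $1$ and gives a uniform element of
$\Omega$. So some list with $|F-c|\le3$ rounds into $\mathcal A$. It has
$F\le1$, whence $c\le4$. Likewise, some list with $|F-c|\le3$ rounds into
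$\mathcal B$. It has $F\le7$, so the rounded list has $F\le8$. This
proves~$(*)$.

Now let $D$ be a downset of $\P$. If $D$ has density at least $1/T$ in layer
$t+1$, then by $(*)$ it has density more than $1-1/T$ in layer $t$. Let $t^*$ be
the last layer in which $D$ has density at least $1/T$, or $0$ if there is none.
Then $D$ has density more than $1-1/T$ in all earlier layers, and less than
$1/T$ in all later ones. So $D$ differs from the union of the first $t^*$ layers
in at most $2n/T$ elements.

Take for $L^0$ an LE that lists the layers in order. By (E1), every downset has
excess at most $2n/T$. Thus $r_t\le4n/T$ for $0<t<n$, and
Theorem~\ref{structure} gives
\[
 \led(\P)\le\frac{8n(n-1)}T\le\varepsilon\binom n2 .\qedhere
\]
\end{proof}

In weak dominance drawing one minimises the number of incomparable pairs that
are \emph{not} reversed, called falsely implied paths in~\cite{KT}. The gap is
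wide enough to cover this objective as well.

\begin{corollary}
Under the Small-Set Expansion Hypothesis, it is NP-hard to approximate either
$\led(\P)$ or $\inc(\P)-\led(\P)$ within any constant factor.
\end{corollary}

\begin{proof}
The first statement is immediate. For the second, compute $\inc(\P)$. If it is
less than $(1-\varepsilon)\binom n2$, the instance is not a Yes instance.
Otherwise $\inc(\P)-\led(\P)$ is at most $\varepsilon\binom n2$ in the Yes case
and at least $(1-2\varepsilon)\binom n2$ in the No case.
\end{proof}

\section{Concluding Remarks}

We have not removed the hypothesis from Theorem~\ref{hard}. Recent preprints
give NP-hardness of every constant factor for uniform sparsest cut~\cite{OSC},
and for treewidth and related parameters~\cite{Bon}. These statements cannot
simply replace Lemma~\ref{source}, since our reduction needs a gap for small
sets with parameters that do not depend on the size of the input.

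There is also room between the lower bound and the ratio $O(\sqrt{\log w})$. Our
algorithm loses only constant factors outside Lemma~\ref{arv}. Is
$\sqrt{\log w}$ the right order?

We made no effort to optimise the constant $320$ in Theorem~\ref{structure}, and
it would be interesting to know the best one. Finally, can the scheme of
Theorem~\ref{ptas} be made to run in time $f(w,\varepsilon)\,n^{O(1)}$?

\begin{thebibliography}{99}

\bibitem{ACMM}
A.~Agarwal, M.~Charikar, K.~Makarychev and Y.~Makarychev.
$O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion,
and directed cut problems. In \emph{Proc.\ 37th STOC}, 2005.

\bibitem{AB}
S.~Arora and B.~Barak. \emph{Computational Complexity: A Modern Approach}.
Cambridge University Press, 2009.

\bibitem{ARV}
S.~Arora, S.~Rao and U.~Vazirani. Expander flows, geometric embeddings and graph
partitioning. \emph{J. ACM}, 56(2):5, 2009.

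\bibitem{BaKh}
N.~Bansal and S.~Khot. Optimal long code test with one free bit.
In \emph{Proc.\ 50th FOCS}, 2009.

\bibitem{Bon}
\'E.~Bonnet. Constant-factor hardness of treewidth and related parameters.
arXiv:2612.04558, 2026.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{BK}
G.~Brightwell and M.~T. Keller. The reversal ratio of a poset.
\emph{Order}, 32(1):43--52, 2015.

\bibitem{BM}
G.~Brightwell and M.~Massow. Diametral pairs of linear extensions.
\emph{SIAM J. Discrete Math.}, 27(2):634--649, 2013. arXiv:0809.1828.

\bibitem{DG}
P.~Diaconis and R.~L. Graham. Spearman's footrule as a measure of disarray.
\emph{J. Roy. Statist. Soc. Ser. B}, 39(2):262--268, 1977.

\bibitem{FM}
S.~Felsner and M.~Massow. Linear extension diameter of downset lattices of
two-dimensional posets. \emph{SIAM J. Discrete Math.}, 25(1):112--129, 2011.

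\bibitem{FR}
S.~Felsner and K.~Reuter. The linear extension diameter of a poset.
\emph{SIAM J. Discrete Math.}, 12(3):360--373, 1999.

\bibitem{Fox}
J.~Fox. A bipartite analogue of Dilworth's theorem.
\emph{Order}, 23:197--209, 2006.

\bibitem{KT}
E.~M. Kornaropoulos and I.~G. Tollis. Weak dominance drawings and linear
extension diameter. arXiv:1108.1439, 2011.

\bibitem{Man}
P.~Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut
and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis.
\emph{Algorithms}, 11(1):10, 2018.

\bibitem{OSC}
OpenAI. Constant-factor hardness of uniform sparsest cut.
Preprint, github.com/openai/math, 2026.

\bibitem{OVC}
OpenAI. The factor-two hardness threshold for vertex cover.
Preprint, github.com/openai/math, 2026.

\bibitem{RS}
P.~Raghavendra and D.~Steurer. Graph expansion and the Unique Games Conjecture.
In \emph{Proc.\ 42nd STOC}, 2010.

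\bibitem{RST}
P.~Raghavendra, D.~Steurer and M.~Tulsiani. Reductions between expansion
problems. In \emph{Proc.\ 27th CCC}, 2012. arXiv:1011.2586.

\bibitem{RVW}
O.~Reingold, S.~Vadhan and A.~Wigderson. Entropy waves, the zig-zag graph
product, and new constant-degree expanders.
\emph{Ann. of Math.}, 155(1):157--187, 2002.

\end{thebibliography}
\end{document}
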